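\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PML}{\mathcal{PML}}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[The Sharp Threshold for Length Coincidences]
{The Sharp Threshold for Length Coincidences on Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many simple closed geodesics in general directions can be
given the same length by deforming a hyperbolic surface. In any algebraic
family of dimension $k\ge1$, such as the Teichm\"uller space of a finite-type
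surface, the answer is $k+1$. Record a surface together with the directions
of the geodesics in Thurston's sphere. Then configurations of $k+1$ geodesics
of equal length are dense, while configurations of $k+2$ geodesics are nowhere
dense, even if their lengths are only required to have rational ratios.
The corresponding statement for $k=0$ holds on every non-arithmetic closed or
cusped surface of positive genus. The proof uses high powers of Dehn twists
at all places of a number field, a height bound, and the distribution of
Galois conjugates.
\end{abstract}

\maketitle

\section{Introduction}

Equal lengths are common among closed geodesics and are expected to be rare
among simple ones. By a theorem of Randol \cite{Randol}, a closed hyperbolic
surface has arbitrarily large sets of closed geodesics of the same length.
For simple closed geodesics, Rivin conjectured a bound depending only on the
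topology \cite{Schmutz}. The Markov uniqueness conjecture predicts the bound
six for the modular torus. Doan, Li and Nguyen \cite{DLN} proved an upper
bound of order $(\log\ell)^2$ at length $\ell$ on once-punctured tori, and
Gaster, Mart\'inez-Granado and Simon \cite{GMS} showed that a topological
bound would have to grow faster than any polynomial.

One can also fix the number of geodesics and let the surface vary. McShane
and Parlier \cite{MP} studied the locus where two simple closed geodesics
have equal length, and expected triple coincidences on one-holed tori to be
nowhere dense. Doan and Vo \cite{DV} disproved this. They showed, in positive
genus, that any $d$ length ratios can be imposed on $d+1$ curves on a dense
subset of a Teichm\"uller space of dimension $d$. With one more curve there
are more equations than unknowns. This does not settle what happens, because
there are infinitely many choices of curves. For example, the flat tori with
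rational Gram matrix are dense, and on each of them the simple closed
geodesics whose length is a rational multiple of a given one occur in a dense
set of directions.

We prove that for hyperbolic surfaces and general directions the flexibility
stops exactly at $d+1$. Throughout, $S$ is a connected oriented finite-type
surface of negative Euler characteristic, other than a pair of pants. A
\emph{curve} is an isotopy class of essential non-peripheral simple closed
curves. Its \emph{direction} is its image in the sphere $\PML$ of projective
measured laminations, where curves are dense. Positive numbers are
\emph{commensurable} if their ratios are rational.

Let $\T(S)$ be the Teichm\"uller space with free boundary lengths. Finitely
many traces embed it in a Euclidean space. An \emph{algebraic family} is a
connected real-analytic submanifold $B\subset\T(S)$ which is semialgebraic in
these coordinates, and whose cotangent spaces are spanned by differentials of
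lengths of curves. The last condition is automatic when the boundary lengths
are fixed, and when $S$ is a one-holed torus. Thus the space
$\T_{\mathbf L}(S)$ is an algebraic family in every genus and for all boundary
lengths $\mathbf L$. So is the fixed locus in $\T_{\mathbf L}(S)$ of a finite
group of mapping classes. Let
\[
\mathcal E_m(B)\subset\mathcal C_m(B)\subset B\times\PML^m
\]
be the sets of $(X,\gamma_1,\ldots,\gamma_m)$ such that the $\gamma_j$ are
distinct curves whose lengths $\ell_X(\gamma_j)$ are equal, respectively
commensurable.

\begin{theorem}\label{thm:main}
Let $B$ be an algebraic family of dimension $k\ge1$.
\begin{enumerate}
\item If $m\le k+1$, then $\mathcal E_m(B)$ is dense in $B\times\PML^m$.
\item If $m\ge k+2$, then $\mathcal C_m(B)$, and hence $\mathcal E_m(B)$,
is nowhere dense in $B\times\PML^m$.
\end{enumerate}
\end{theorem}

Part (1) follows by the method of \cite{DV}, and part (2) is our main result.
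It says that any open sets of surfaces and of $k+2$ directions can be shrunk
so that no coincidence remains, however long the curves are and whatever
rational ratios are allowed. For one-holed tori with fixed boundary length,
the expectation of McShane and Parlier becomes true once three curves are
replaced by four and directions are recorded.

For a single surface, the same count predicts that coincidences between two
curves are nowhere dense. On the modular torus this would follow from the
Markov uniqueness conjecture. We prove it in positive genus for all
non-arithmetic surfaces, which leaves finitely many of each topological type.

\begin{theorem}\label{thm:single}
Let $X$ be a closed or cusped finite-area hyperbolic surface of positive
genus. If $X$ is not arithmetic, then the pairs of curves with commensurable
lengths on $X$ are nowhere dense in $\PML^2$.
\end{theorem}

Neither theorem bounds the multiplicity in the exceptional directions, so we
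do not obtain Rivin's conjecture; see Remark~\ref{rem:scope}.

The proof of Theorem~\ref{thm:main}(2) is arithmetic. We consider open sets
of curves that spiral many times around $k+2$ base curves. A surface where
such curves have commensurable lengths is an algebraic point, and the length
relations persist at every place of its number field. They pass, with a small
error, to the eigenvalues of the base curves. This bounds the height of the
point and pushes its Galois conjugates towards the union of a unit torus and
a real-analytic set of dimension less than $k$. An auxiliary polynomial shows
that the second set receives no mass. The heights then tend to zero, which
contradicts a theorem of Zhang.

For \emph{fixed} curves, varying the rational ratios amounts to intersecting
a subvariety of codimension two in an algebraic torus with one-dimensional
subgroups. That problem was treated by Bombieri, Masser and Zannier
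\cite{BMZ1,BMZ2}, and we follow their plan of playing an upper bound for the
height against a lower bound; see also \cite{Habegger}. In our setting the
curves vary, so the subvariety varies and its degree is unbounded.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} contains the estimates for Dehn twists and the facts
about heights that we need. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, and Theorem~\ref{thm:single} in
Section~\ref{sec:single}.

\section{Preliminaries}\label{sec:prelim}

We first control high powers of Dehn twists for an arbitrary absolute value,
and use them to choose base curves in general position. We then turn to
algebraic points on subvarieties of tori.

Write $\pi=\pi_1(S)$, and lift the holonomy to representations
$\rho_X:\pi\to\mathrm{SL}_2(\R)$ depending analytically on $X\in\T(S)$.
The ring of trace functions is finitely generated over $\Z$, and we use
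generators as coordinates. It is also generated by the traces of simple
closed curves, including peripheral ones, as one sees by resolving crossings
with the identity $\tr g\tr g'=\tr gg'+\tr g^{-1}g'$. A semialgebraic set or
map is \emph{defined over $\Q$} if it can be described by polynomials with
rational coefficients. This holds for $\T(S)$ and for each function
$e^{\ell(\gamma)/2}$.

\subsection{High powers of Dehn twists at every place}

Let $T_\eta$ denote the Dehn twist about a curve $\eta$. The inequality
\[
|i(T_\eta^n\xi,\zeta)-n\,i(\xi,\eta)i(\eta,\zeta)|\le i(\xi,\zeta)
\qquad(n\ge0)
\]
of \cite[Proposition~A.1]{FLP} shows that $T_\eta^n\xi\to\eta$ in $\PML$,
uniformly for $\xi$ in compact subsets of $\{i(\cdot,\eta)>0\}$.

\begin{lemma}\label{lem:window}
Let $g\in\pi$ represent a curve $\eta$. There are a nonempty open set
$U\subset\PML$ and a finite set $\mathcal W\subset\pi\setminus\langle
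g\rangle$ with the following properties. The sets $U(\eta,n)=T_\eta^n(U)$
converge to $\eta$ as $n\to\infty$, and every curve $\gamma\in U(\eta,n)$ is
represented by a word
\begin{equation}\label{eq:word}
g^{\pm n}w_1\,g^{\pm n}w_2\cdots g^{\pm n}w_q,
\qquad w_i\in\mathcal W,\quad q=i(\gamma,\eta)>0,
\end{equation}
for some choice of the $q$ signs.
\end{lemma}

\begin{proof}
Fix a complete finite-area hyperbolic metric on the interior of $S$. All
simple closed geodesics lie in one compact set. Let $\lambda$ be a measured
lamination with minimal filling support. We claim that there are a
neighborhood $U$ of $\lambda$ and a constant $C$ such that, for each curve
$\xi\in U$, every segment of length $C$ along $\xi$ crosses $\eta$.
Otherwise, a limit of longer and longer segments is a complete simple
geodesic crossing neither $\eta$ nor $\lambda$. Its closure contains a minimal
lamination with the same property. This must be the support of $\lambda$,
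which does cross $\eta$. The claim follows. Shrink $U$ so that its closure
lies in $\{i(\cdot,\eta)>0\}$; then $U(\eta,n)\to\eta$.

Fix a point $o$ on the axis $\widetilde\eta$ of $g$. A lift of a curve
$\xi\in U$ crosses successive lifts $h_i\widetilde\eta$. Choose the $h_i$
periodically, with $h_io$ within distance $\ell(\eta)$ of the crossing point.
The elements $w_i=h_i^{-1}h_{i+1}$ move $o$ a bounded distance, so they lie in
a finite set. They are not in $\langle g\rangle$, since consecutive lifts are
distinct. The product $w_1\cdots w_q$ represents $\xi$, and $T_\eta^n$ inserts
$g^{\pm n}$ at each crossing.
\end{proof}

Diagonalize $\rho_X(g)$. Then \emph{all four entries of $\rho_X(w)$ are
nonzero for $w\in\mathcal W$}, because distinct lifts of a closed geodesic
have no common endpoint.

We use absolute values $|\cdot|_v$ on algebraically closed fields which are
either non-archimedean or induced by an embedding into $\C$. Put $\kappa_v=0$
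in the first case and $\kappa_v=1$ in the second. If $M\in\mathrm{SL}_2$ has
eigenvalues $\mu^{\pm1}$, put $\chi_v(M)=\bigl|\log|\mu|_v\bigr|$. For the
usual absolute value, $\ell_X(\gamma)=2\chi_v(\rho_X(\gamma))$.

\begin{lemma}\label{lem:product}
Let $D,W_1,\ldots,W_q\in\mathrm{SL}_2$, with $D$ diagonal. Suppose that every
entry $x$ of every $W_i$ satisfies $e^{-H}\le|x|_v\le e^H$. Then, for $n\ge1$
and $M=D^{\pm n}W_1\cdots D^{\pm n}W_q$,
\[
\left|\frac{\chi_v(M)}{qn}-\chi_v(D)\right|\le\frac{2(H+\kappa_v)}{n}.
\]
\end{lemma}

\begin{proof}
We omit $v$. Operator norms for the maximum norm give
$\chi(M)\le q(n\chi(D)+H+\kappa)$. Since $\chi(M)\ge0$, the lower bound is
clear unless $n\chi(D)>2(H+\kappa)$, which we now assume. After conjugating
$M$ and permuting rows and columns of the $W_i$, we may suppose that every
diagonal factor has its larger entry first.

Consider the cone of vectors $(x,y)$ with $|y|<e^{-2H-\kappa}|x|$. The image
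$(x',y')$ of such a vector under $W_i$ satisfies
\[
|x'|\ge e^{-H-\kappa}|x|,\qquad |y'|\le e^{H+\kappa}|x|.
\]
The next diagonal factor multiplies $|y'/x'|$ by
$e^{-2n\chi(D)}<e^{-4(H+\kappa)}$, and so returns the vector to the cone.
Together the two factors multiply $|x|$ by at least $e^{n\chi(D)-H-\kappa}$.
Applying this to the powers of $M$ gives $\chi(M)\ge q(n\chi(D)-H-\kappa)$.
\end{proof}

For a curve $\gamma\in U(\eta,n)$, with $\eta$ and $n\ge1$ understood, write
\[
\widehat\ell(\gamma)=\frac{\ell(\gamma)}{n\,i(\gamma,\eta)}.
\]

\begin{lemma}\label{lem:C1}
As $n\to\infty$, we have $\widehat\ell(\gamma)\to\ell(\eta)$ in $C^1$ on
compact subsets of $\T(S)$, uniformly over curves $\gamma\in U(\eta,n)$.
\end{lemma}

\begin{proof}
Extend $\rho_X$ holomorphically to a small complex neighborhood of a given
point. There the entries of the elements of $\mathcal W$ are bounded away from
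$0$ and $\infty$, so Lemma~\ref{lem:product} gives uniform convergence of the
normalized functions $\chi$ to a positive limit. These functions are
pluriharmonic where they are positive. Hence their derivatives converge too.
\end{proof}

\subsection{Base curves in general position}

If a fixed curve $\gamma$ crosses $\alpha$, then $T_\alpha^n\gamma$ has the form
\eqref{eq:word} for all $n\in\Z$, with fixed signs and fixed $w_i$. Therefore
\begin{equation}\label{eq:sum}
\tr\rho_X(T_\alpha^n\gamma)=\sum_{|j|\le q}c_j\mu^{jn}\qquad(n\in\Z),
\end{equation}
where $\mu$ is an eigenvalue of $\rho_X(\alpha)$ and the $c_j$ are analytic in
$X$. We will often use the fact that a linear combination of geometric
progressions with nonzero ratios vanishes for all $n$ if it vanishes for large
$n$. Note also that each nonempty open subset of $\PML$ contains a curve
crossing $\gamma$.

For every curve $\alpha$ there is a curve $\beta$ such that
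$I=i(\alpha,\beta)$ is $1$ or $2$, and the two curves fill a one-holed torus or
a four-holed sphere respectively. Put $a=\ell(\alpha)$ and
$\beta_n=T_\alpha^n\beta$, and let $\tau$ be the twist parameter about
$\alpha$. The standard length formulas (see \cite[Lemma~2]{DV} and
\cite[\S3.3]{Buser}) read
\begin{equation}\label{eq:exact}
\cosh\frac{\ell(\beta_n)}2=P\cosh\frac{I(\tau+na)}2+Q.
\end{equation}
Here $P,Q$ are analytic on $\T(S)$, with $P>1$ and $Q=0$ if $I=1$, and with
$P,Q>0$ if $I=2$. Expanding gives
\begin{equation}\label{eq:expand}
\ell(\beta_n)=Ina+b+ue^{-na}+O(e^{-2na}),\qquad u>0,
\end{equation}
where $b=I\tau+2\log P$, and $u$ equals $2(1-P^{-2})e^{-\tau}$ or
$4(Q/P)e^{-\tau}$ in the two cases. The error term is a convergent power series
in $e^{-na}$ with coefficients analytic in $X$, so it may be differentiated.

The first part of the next proof is a variant of Step~1 in \cite{DV}. Using
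the term $ue^{-na}$ lets us work in an arbitrary open set of directions and
in any genus.

\begin{lemma}\label{lem:general}
Let $B$ be an algebraic family of dimension $k\ge1$, let $X\in B$, and let
$V_0,\ldots,V_{k+1}\subset\PML$ be nonempty and open. There are curves
$\eta_j\in V_j$ such that:
\begin{enumerate}
\item[(a)] the map $R=\bigl(\ell(\eta_j)/\ell(\eta_0)\bigr)_{1\le j\le k}$
from $B$ to $\R^k$ has invertible differential at $X$;
\item[(b)] the functions $1,\ell(\eta_0),\ldots,\ell(\eta_{k+1})$ are linearly
independent on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subset\PML$ be nonempty and open, and let a dot denote the derivative
along a nonzero vector of $T_XB$. We claim that
$\dot\ell(\gamma)/\ell(\gamma)$ is not constant on the curves of $V$. Suppose
it always equals $c$. Take $\alpha\in V$, so that $\dot a=ca$ and
$\beta_n\in V$ for large $n$. Differentiating \eqref{eq:expand} gives
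\[
0=\dot\ell(\beta_n)-c\,\ell(\beta_n)
=\dot b-cb-uca\,ne^{-na}+O(e^{-na}).
\]
Hence $c=0$. Now let $\gamma$ be any curve, and choose $\alpha\in V$ crossing
it. By \eqref{eq:sum}, we have $\sum\dot c_j\mu^{jn}=0$ for large $n$, and so
for $n=0$. Thus $\dot\ell(\gamma)=0$ for every curve, contrary to the
definition of an algebraic family. This proves the claim.

Next, the lengths of the curves in $V$ span an infinite-dimensional space of
functions on $B$. By the claim, some $\alpha\in V$ has nonconstant length.
Choose any number of points $X_1,\ldots,X_p\in B$ where this length takes
distinct values. By \eqref{eq:expand}, the $p$ sequences
$n\mapsto\ell_{X_i}(\beta_n)$ approach affine functions of $n$ at distinct
exponential rates, so their tails are linearly independent. The span
therefore has dimension at least $p$.

We now choose the $\eta_j$ in order. If $1\le j\le k$, take a nonzero vector
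killed by $d\log(\ell(\eta_i)/\ell(\eta_0))$ for all $i<j$. By the claim, it is
not killed by $d\log(\ell(\gamma)/\ell(\eta_0))$ for some $\gamma\in V_j$. By
Lemma~\ref{lem:C1}, this remains true for every curve in $U(\gamma,n)\subset
V_j$ when $n$ is large. Replace $V_j$ by that set. Then, for each
$0\le j\le k+1$, pick $\eta_j\in V_j$ whose length is outside the span of $1$
and the preceding lengths.
\end{proof}

\subsection{Heights and Galois conjugates}

Let $K$ be a number field. We normalize its absolute values to extend the
standard ones on $\Q$, and put $d_v=[K_v:\Q_v]/[K:\Q]$. For $z\in(K^*)^N$, set
\[
\Log_vz=(\log|z_j|_v)_j,\qquad h(z)=\sum_vd_v\|\Log_vz\|,
\]
where $\|\cdot\|$ is the maximum norm. The function $h$ does not depend on $K$
and is within constant factors of the Weil height. We write $\Log$ for the
same map on $(\C^*)^N$, and $\nu_z$ for the uniform probability measure on the
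Galois conjugates of $z$. The archimedean part of $h(z)$ is
$\int\|\Log\|\,d\nu_z$.

Call a closed subvariety $Z\subset\mathbb G_m^{k+2}$ \emph{admissible} if it is
defined and irreducible over $\Q$, has dimension $k\ge1$, and no monomial
$z^m$ with $0\ne m\in\Z^{k+2}$ is constant on an irreducible component of
$Z(\C)$. A sequence of algebraic points of $Z$ is \emph{generic} if each
proper closed subvariety defined over $\Q$ contains finitely many of its terms.

Zhang proved the following \cite{Zhang}; see also \cite[\S4.2]{BG}. If an
irreducible subvariety of $\mathbb G_m^N$ over $\overline\Q$ is not a torsion
translate of a subtorus, then for some $\varepsilon>0$ its points of height
less than $\varepsilon$ are not Zariski dense in it. Consequently,
\begin{equation}\label{eq:zhang}
\liminf_{i\to\infty}h(z^{(i)})>0
\end{equation}
for every generic sequence $z^{(i)}$ in an admissible variety.

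The next lemma uses an auxiliary polynomial in the tradition of Bombieri and
Pila \cite{BP}. For a related use of this method on Galois conjugates of
bounded height, see \cite{BSY}.

\begin{lemma}\label{lem:mass}
Let $z^{(i)}$ be a generic sequence of bounded height in an admissible variety
$Z$, and suppose that $\nu_{z^{(i)}}$ converges weakly to $\nu$. Then $\nu$
gives no mass to the singular locus of $Z(\C)$, or to any real-analytic
submanifold of real dimension less than $k$.
\end{lemma}

\begin{proof}
Let $h_0$ bound the heights. Let $F$ be an integer polynomial that does not
vanish identically on $Z$, and let $|F|_1$ be the sum of the absolute values of
its coefficients. For large $i$ we have $F(z^{(i)})\ne0$, and at every place
\[
\log|F(z^{(i)})|_v\le(\deg F)\|\Log_vz^{(i)}\|+\kappa_v\log|F|_1.
\]
Apply the product formula and let $i\to\infty$. Since the set below is open,
we obtain
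\begin{equation}\label{eq:liouville}
\nu\{|F|<e^{-A}\}\le\frac{h_0\deg F+\log|F|_1}{A}\qquad(A>0).
\end{equation}
Taking $F$ to vanish on the singular locus and letting $A\to\infty$ proves the
first assertion.

A real-analytic submanifold of dimension $p<k$ is a countable union of sets
$Y=\phi([-1,1]^p)$, where $\phi$ is holomorphic and bounded on the polydisc of
radius $2$ in $\C^p$. Fix such a set, and fix $k$ coordinates that are
algebraically independent on $Z$. Let $M$ be a large integer, and let $D$ be
large in terms of $M$. There are $2^{D^{k+1}}$ polynomials in these
coordinates with degree less than $D$ in each variable and with coefficients in
$\{0,\ldots,2^D-1\}$. Their compositions with $\phi$ are bounded by $e^{CD}$ on
the polydisc, where $C$ depends only on $\phi$ and $k$.

Record the Taylor coefficients of order less than $MD$ of each composition, up
to precision $2^{-MD}$. There are at most $(MD)^p$ such coefficients, so the
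number of possible records is at most $\exp(C_MD^{p+1})<2^{D^{k+1}}$. Two
polynomials thus have the same record. Their difference $F$ does not vanish
identically on $Z$. Bounding the remaining Taylor coefficients by Cauchy's
estimates, we get
\[
|F|\le C'e^{CD}(MD)^p\,2^{-MD}<e^{-MD/2}\quad\text{on }Y.
\]
Both $\deg F$ and $\log|F|_1$ are $O(D)$, with constants independent of $M$.
Hence \eqref{eq:liouville} gives $\nu(Y)=O(1/M)$, and so $\nu(Y)=0$.
\end{proof}

\subsection{Logarithmic images}

For a positive vector $r=(r_0,\ldots,r_{k+1})$, let $\mathcal L_r$ be the union
of the lines $\R(\pm r_0,\ldots,\pm r_{k+1})$ over all choices of signs. Let
$\Delta_r(y)$ be the distance from $y\in\R^{k+2}$ to $\mathcal L_r$. The
following comparison of dominant monomials is the one behind Bergman's
logarithmic limit sets \cite{Bergman}.

\begin{lemma}\label{lem:lines}
Let $Z$ be admissible, and let $r_0,\ldots,r_{k+1}$ be linearly independent
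over $\Q$. There is a constant $C$ such that, for every algebraic point $z$ of
$Z$ and every place $v$,
\[
\|\Log_vz\|\le C\Delta_r(\Log_vz)+C\kappa_v.
\]
\end{lemma}

\begin{proof}
Any $k+1$ coordinates are algebraically dependent on $Z$. For each $j$, choose
a nonzero integer polynomial $F_j$ that vanishes on $Z$ and does not involve
$z_j$. Put $y=\Log_vz$, and let $m_j$ be the difference of the exponents of the
two largest terms of $F_j(z)$. It is a nonzero integer vector from a fixed
finite set, and its $j$th coordinate is zero. By the independence of the
$r_j$, the form $\langle m_j,\cdot\rangle$ vanishes on no line of
$\mathcal L_r$. Therefore
\[
\|y\|\le C\Delta_r(y)+C|\langle m_0,y\rangle|.
\]
If $v$ is archimedean, the two largest terms have bounded ratio. Then
$\langle m_0,y\rangle$ is bounded and we are done.

If $v$ lies over a prime $p$, the two largest terms have equal absolute value.
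Thus
\begin{equation}\label{eq:padic}
\langle m_j,y\rangle=e_j\log p\qquad(0\le j\le k+1),
\end{equation}
where $e_j$ is the difference of the $p$-adic valuations of two coefficients of
$F_j$. If $e_0=0$, we are again done. Over all primes, only finitely many
systems \eqref{eq:padic} with $e_0\ne0$ can occur. It suffices to show that the
affine subspace defined by each of them misses $\mathcal L_r$, since
$\Delta_r$ then has a positive lower bound on it.

Suppose that $sr'$ solves such a system, where $r'=(\pm r_j)_j$. Then $s\ne0$,
so every $e_j$ is nonzero, and $\langle e_0m_j-e_jm_0,r'\rangle=0$. This forces
$e_0m_j=e_jm_0$. Hence the $j$th coordinate of $m_0$ vanishes for every $j$, a
contradiction.
\end{proof}

Let $Z^\circ$ be the set of smooth points of $Z(\C)$ with no coordinate of
modulus one. Define a real-analytic map $\psi:Z^\circ\to\R^{k+1}$ by
\[
\psi(z)=\left(\left|\frac{\log|z_j|}{\log|z_0|}\right|\right)_{1\le j\le k+1}.
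\]

\begin{lemma}\label{lem:rank}
If $Z$ is admissible, then $\psi$ is a submersion almost everywhere.
\end{lemma}

\begin{proof}
Let $E_z\subset\C^{k+2}$ be the tangent space of $Z$ at $z$ in logarithmic
coordinates, and choose a local branch of $\log z$. Up to signs, $\psi$ is the
projectivization of $\re\log z$. It is thus a submersion at $z$ exactly when
\[
E_z+\overline{E_z}+\C(\log z+\overline{\log z})=\C^{k+2}.
\]
By analyticity, it is enough to show that this cannot fail on an open set.
Suppose it does. The failure is the vanishing of certain minors, which are
power series in a local coordinate and its conjugate. They still vanish when
the conjugate is treated as an independent variable and held fixed. We obtain
a $k$-dimensional subspace $E'$ and a vector $c$ with
\[
E_z+E'+\C(\log z+c)\ne\C^{k+2}
\]
on an open set. This persists on the smooth locus $Y$ of the corresponding
irreducible component, for every branch of $\log z$ reached by analytic
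continuation.

The differences between these branches form the group $2\pi i\Lambda$, where
$\Lambda$ is the image of $\pi_1(Y)$ in $\Z^{k+2}$. This group has full rank.
Indeed, every monomial $z^m$ with $m\ne0$ is nonconstant on some algebraic
curve in $Y$, and has nonzero winding number around one of its punctures.

If $E_z=E'$ for all $z\in Y$, then $\log z$ stays in a translate of $E'$, so
$\Lambda\subset E'$. Otherwise choose $z$ with $E_z\ne E'$. Then $E_z+E'$ is a
hyperplane containing every branch of $\log z+c$, so it contains $\Lambda$.
Both cases contradict the rank of $\Lambda$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Both theorems rest on the following observation. If
$p\,\ell_X(\gamma)=p'\ell_X(\gamma')$ for positive integers $p,p'$, then the
larger eigenvalues satisfy $\mu^{2p}=\mu'^{\,2p'}$. Hence
\begin{equation}\label{eq:allplaces}
\frac{\chi_v(\rho_X(\gamma))}{\ell_X(\gamma)}
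=\frac{\chi_v(\rho_X(\gamma'))}{\ell_X(\gamma')}
\end{equation}
for every absolute value $v$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Forgetting curves reduces the two assertions to $m=k+1$ and $m=k+2$. Fix
nonempty open sets $O\subset B$ and $V_0,\ldots,V_{k+1}\subset\PML$. We may
assume that the $V_j$ are disjoint. Choose $X\in O$, and take curves
$\eta_j\in V_j$ and the map $R$ from Lemma~\ref{lem:general}.

\subsection*{1. Density for $k+1$ curves.}

This step is the argument of Doan and Vo \cite{DV}. For $0\le j\le k$, fix a
curve $\xi_j\in U(\eta_j,0)$ and put
\[
n_j=\left\lfloor\frac{N}{i(\xi_j,\eta_j)\ell_X(\eta_j)}\right\rfloor,
\qquad\gamma_j=T_{\eta_j}^{n_j}\xi_j.
\]
For large $N$ we have $\gamma_j\in V_j$. By Lemma~\ref{lem:C1}, the map
$\bigl(\log(\ell(\gamma_j)/\ell(\gamma_0))\bigr)_{1\le j\le k}$ converges
uniformly near $X$ to $\log R-\log R(X)$. The limit is a coordinate chart
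centered at $X$. By Brouwer's theorem on a small ball in this chart, the
approximating map has a zero in $O$ for large $N$. This proves (1).

\subsection*{2. Choosing a generic surface.}

Call a point $X_*\in B$ \emph{free} if there is no sequence $X_i\to X_*$ in $B$
with curves
\begin{equation}\label{eq:sequence}
\gamma_{j,i}\in U(\eta_j,n_{j,i}),\qquad n_{j,i}\to\infty
\qquad(0\le j\le k+1),
\end{equation}
whose $k+2$ lengths on $X_i$ are commensurable. A free point has a
neighborhood $O'$ such that $O'\times\prod_jU(\eta_j,n)$ misses
$\mathcal C_{k+2}(B)$ for all large $n$. This product is open, and
$U(\eta_j,n)\subset V_j$ for large $n$. To prove (2), it therefore suffices to
find a free point in $O$.

In Steps 2--4 we assume that $B$ is defined over $\Q$, and show that
\emph{almost every point of $B$ is free}. We use only that $B$ is a connected
analytic semialgebraic manifold on which (a) and (b) of
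Lemma~\ref{lem:general} hold.

Let $g_j$ and $\mathcal W_j$ be as in Lemma~\ref{lem:window} for $\eta_j$. For
$Y\in B$, conjugate $\rho_Y(g_j)$ to $\operatorname{diag}(z_j,z_j^{-1})$ with
$|z_j|>1$. Normalize the conjugation so that a fixed element of $\mathcal W_j$
has upper right entry $1$. Let $x(Y)$ list the entries of all elements of
$\mathcal W_j$ in this basis, for all $j$. The coordinates of
$z(Y)=(z_0,\ldots,z_{k+1})$ and of $x(Y)$ are nowhere zero analytic functions,
and they are semialgebraic over $\Q$.

Let $Z\subset\mathbb G_m^{k+2}$ be the Zariski closure of $z(B)$ over $\Q$. It
is irreducible over $\Q$ because $B$ is connected and $z$ is analytic. It has
dimension $k$ because $z(B)$ is semialgebraic over $\Q$, of dimension $k$ by
(a). Since $2\log|z_j|=\ell(\eta_j)$, condition (b) shows that no nontrivial
monomial is constant on the component containing $z(B)$. The other components
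are its Galois conjugates. Thus $Z$ is admissible.

For $X_*\in B$, put $r_j=\ell_{X_*}(\eta_j)$. Almost every $X_*$ has the
following properties.
\begin{enumerate}
\item[(i)] The differential of $R$ is invertible at $X_*$, and $z(X_*)$ lies
in no proper closed subvariety of $Z$ defined over $\Q$.
\item[(ii)] The numbers $r_0,\ldots,r_{k+1}$ are linearly independent over
$\Q$.
\item[(iii)] The set $A_r=\psi^{-1}(r_1/r_0,\ldots,r_{k+1}/r_0)$ is a countable
union of real-analytic submanifolds of dimension less than $k$.
\end{enumerate}
Indeed, (i) and (ii) exclude the zero sets of countably many nonzero analytic
functions. For (iii), the vectors $(r_j/r_0)_{1\le j\le k+1}$ form a null set
$\Sigma\subset\R^{k+1}$ as $X_*$ ranges over the $k$-manifold $B$. By
Lemma~\ref{lem:rank}, the set $\psi^{-1}(\Sigma)$ has zero $2k$-dimensional
measure. Apply Eilenberg's coarea inequality \cite[2.10.25]{Federer} to the map
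$\psi'$ formed by the first $k$ components of $\psi$. It shows that
$\psi^{-1}(\Sigma)\cap\psi'^{-1}(y)$ has zero $k$-dimensional Hausdorff measure
for almost every $y\in\R^k$. For $y=R(X_*)$ this set contains $A_r$, and $R$ is
a local diffeomorphism almost everywhere. So for almost every $X_*$ the
real-analytic set $A_r$ has zero $k$-dimensional measure. Stratifying it gives
(iii).

\subsection*{3. Bounding the height.}

Suppose that $X_*$ satisfies (i)--(iii) and is not free. Take $X_i\to X_*$ and
curves as in \eqref{eq:sequence}. By Lemma~\ref{lem:C1}, the maps
\begin{equation}\label{eq:Ri}
R_i=\bigl(\widehat\ell(\gamma_{j,i})/\widehat\ell(\gamma_{0,i})\bigr)_{1\le j\le k}
\end{equation}
converge to $R$ in $C^1$. For large $i$, the point $X_i$ is therefore an
isolated solution in $B$ of $R_i=R_i(X_i)$. This system says that $k$ length
ratios take given rational values, so its solution set is semialgebraic over
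$\Q$. Hence $X_i$ has algebraic coordinates, and so do $z^{(i)}=z(X_i)$ and
$x(X_i)$. By (i), the sequence $z^{(i)}$ is generic in $Z$.

On $B$, each coordinate of $x$ is a root of a polynomial with coefficients in
$\Z[z]$ whose leading coefficient is not identically zero on $Z$. This leading
coefficient is nonzero at $z^{(i)}$ for large $i$. The usual bound for the
height of a root then gives
\begin{equation}\label{eq:entries}
\sum_vd_vH_v\le C\bigl(h(z^{(i)})+1\bigr),
\qquad H_v=\|\Log_v(z^{(i)},x(X_i))\|.
\end{equation}
Here $v$ runs over the places of a number field containing all these
coordinates, and $C$ denotes constants independent of $i$ and $v$.

By \eqref{eq:allplaces}, for each $v$ there is $s_v\ge0$ such that
$\chi_v(\rho_{X_i}(\gamma_{j,i}))=s_v\ell_{X_i}(\gamma_{j,i})$ for all $j$.
Lemmas~\ref{lem:window} and~\ref{lem:product} now give
\[
\Bigl|\,s_v\,\widehat\ell_{X_i}(\gamma_{j,i})-\bigl|\log|z_j^{(i)}|_v\bigr|\,\Bigr|
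\le\frac{2(H_v+\kappa_v)}{n_{j,i}}.
\]
Since $\widehat\ell_{X_i}(\gamma_{j,i})\to r_j>0$, we first get
$s_v\le C(H_v+\kappa_v)$, and then
\[
\Delta_r(\Log_vz^{(i)})\le\varepsilon_i(H_v+\kappa_v),
\]
where $\varepsilon_i\to0$ does not depend on $v$. Sum over the places and use
\eqref{eq:entries}:
\begin{equation}\label{eq:close}
\sum_vd_v\,\Delta_r(\Log_vz^{(i)})\le C\varepsilon_i\bigl(h(z^{(i)})+1\bigr).
\end{equation}
By (ii), Lemma~\ref{lem:lines} applies and yields
$h(z^{(i)})\le C\varepsilon_i(h(z^{(i)})+1)+C$. Thus the heights are bounded,
and the left side of \eqref{eq:close} tends to zero.

\subsection*{4. Locating the conjugates.}

Write $\nu_i=\nu_{z^{(i)}}$. Lemma~\ref{lem:lines} has no additive constant at
the finite places, so their contribution to the height tends to zero. Thus
\[
h(z^{(i)})=\int\|\Log\|\,d\nu_i+o(1),
\qquad
\int\Delta_r\circ\Log\,d\nu_i\to0.
\]
Let $C$ be the constant of Lemma~\ref{lem:lines}. At conjugates outside the
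compact set $\{\|\Log\|\le2C\}$, we have $\|\Log\|\le2C\,\Delta_r\circ\Log$.
The integral of $\|\Log\|$ over these conjugates therefore tends to zero.
After passing to a subsequence, $\nu_i$ converges weakly to a probability
measure $\nu$ on $Z(\C)$, with
\[
\operatorname{supp}\nu\subset\Log^{-1}(\mathcal L_r),
\qquad
h(z^{(i)})\to\int\|\Log\|\,d\nu.
\]
A point of $Z(\C)$ with $\Log z\in\mathcal L_r\setminus\{0\}$ is either
singular or in $A_r$. By (iii) and Lemma~\ref{lem:mass}, such points carry no
$\nu$-mass. Hence $h(z^{(i)})\to0$, contradicting \eqref{eq:zhang}. So $X_*$ is
free, and (2) holds for families defined over $\Q$.

\subsection*{5. Families with transcendental coefficients.}

In general, let $t\in\R^e$ be a transcendence basis for the field generated by
the coefficients defining $B$. Then $B$ is the fiber over $t$ of a
semialgebraic set defined over $\Q$. A semialgebraic condition over $\Q$ that
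holds at a point with algebraically independent coordinates holds near that
point. Likewise, a semialgebraic map over $\Q$ is analytic near such a point.

Write a piece of $O$ as a graph over a box in a coordinate $k$-plane. By the
preceding remarks, after shrinking this piece there are open boxes
$J\subset\R^e$ and $G\subset\R^k$ with rational vertices, with $t\in J$, and an
analytic map
\[
f:J\times G\to\T(S),
\]
semialgebraic over $\Q$, such that each $f(t',\cdot)$ is an embedding and
$f(t,G)$ is open in $O$. Condition (a) holds on a dense open subset of $B$, and
(b) holds on every open subset. Both persist under small perturbations. We may
thus shrink the boxes so that (a) and (b) hold on each $B_{t'}=f(t',G)$, and so
that
\[
\Phi(t',y)=\bigl(t',R(f(t',y))\bigr)
\]
is a diffeomorphism onto its image. Choose an open box $J'\times G'$ with
$t\in J'$ whose closure lies in that image.

Pick a rational point $t_1\in J'$. The family $B_{t_1}$ is defined over $\Q$.
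By Steps 2--4, there is $w\in G'$ such that $f(\Phi^{-1}(t_1,w))$ is free in
$B_{t_1}$. We claim that $X_*=f(\Phi^{-1}(t,w))\in O$ is free in $B$.

Suppose not, and take $X_i\to X_*$ as in \eqref{eq:sequence}. Write
$\ell_{X_i}(\gamma_{j,i})=p_{j,i}\,\ell_{X_i}(\gamma_{0,i})$ with
$p_{j,i}\in\Q$. Define $\Phi_i$ like $\Phi$, using the map $R_i$ of
\eqref{eq:Ri}. Since $\Phi_i\to\Phi$ in $C^1$ on compact sets, for large $i$
there are analytic inverse branches $\Phi_i^{-1}$ on $J'\times G'$ converging
uniformly to $\Phi^{-1}$. Put
\[
X_i(t')=f\bigl(\Phi_i^{-1}(t',R_i(X_i))\bigr)\qquad(t'\in J').
\]
Then $X_i(t)=X_i$, and $X_i(t')$ is the locally unique solution in $B_{t'}$ of
\[
\ell(\gamma_{j,i})=p_{j,i}\,\ell(\gamma_{0,i})\qquad(1\le j\le k).
\]
Near $t$, the map $t'\mapsto X_i(t')$ is therefore semialgebraic over $\Q$.
The remaining relation, for $j=k+1$, is then a semialgebraic condition over
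$\Q$ on $t'$. It holds at $t$, hence near $t$, hence on all of $J'$ by
analyticity. So all $k+2$ lengths are commensurable on $X_i(t_1)$. But
$X_i(t_1)$ converges to the free point $f(\Phi^{-1}(t_1,w))$, a contradiction.
This finishes the proof.
\end{proof}

\begin{remark}\label{rem:scope}
The directions cannot be omitted from Theorem~\ref{thm:main}(2). The one-holed
tori with hexagonal symmetry form a family of dimension one, and each of them
has sets of six curves of equal length. For special families more may be true.
We do not prove that the once-punctured tori with four curves of equal length
are nowhere dense in Teichm\"uller space itself, since the projection of a
nowhere dense set can be dense. Nor do we show that the closure of
$\mathcal C_{k+2}(B)$ has measure zero.
\end{remark}

\section{Coincidences on a Single Surface}\label{sec:single}

We finish with the case $k=0$. We use Takeuchi's criterion \cite{Takeuchi}: a
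lattice in $\mathrm{SL}_2(\R)$ is arithmetic if and only if its traces are
algebraic integers in a number field $K$, and every embedding $K\to\C$ either
fixes the squares of all traces or maps the traces to a bounded set.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Suppose that the pairs with commensurable lengths are dense in a nonempty open
set $V\times V'$. We show that $X$ is arithmetic. Write $\rho=\rho_X$ and
$\chi_v(\gamma)=\chi_v(\rho(\gamma))$, where $v$ is either a non-archimedean
absolute value on $\C$ or $|\sigma(\cdot)|$ for a field automorphism $\sigma$
of $\C$.

Let $\eta\in V$ and $\eta'\in V'$ be curves. For all large $n$, the set
$U(\eta,n)\times U(\eta',n)$ contains a pair with commensurable lengths. By
Lemma~\ref{lem:product}, the identity \eqref{eq:allplaces} passes to the limit
and holds for $\eta,\eta'$. Hence there are constants $s_v\ge0$ with
\begin{equation}\label{eq:prop}
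\chi_v(\gamma)=s_v\,\ell_X(\gamma)\quad\text{for all curves }\gamma\in V.
\end{equation}
For $\alpha\in V$, let $a$ and $\beta_n$ be as in \eqref{eq:exact}, and put
$\mu=e^{a/2}$. Then $\beta_n\in V$ for large $n$, and
\begin{equation}\label{eq:three}
\pm\tr\rho(\beta_n)=c_+\mu^{In}+c_0+c_-\mu^{-In},\qquad c_+c_-\ne0,
\end{equation}
with $c_0=0$ if $I=1$.

\medskip
\noindent\textbf{1. The traces are algebraic integers.}
Let $v$ be non-archimedean, and suppose that $s_v>0$. Then $|\mu|_v\ne1$, so by
\eqref{eq:three} the sequence $\chi_v(\beta_n)$ is exactly affine for large
$n$. This contradicts \eqref{eq:expand} and \eqref{eq:prop}. Thus $s_v=0$ for
all such $v$, and the eigenvalues of the curves in $V$ are algebraic units.

Given any curve $\gamma$, choose $\alpha\in V$ crossing it. The sequence
\eqref{eq:sum} consists of algebraic integers for large $n$. It satisfies a
linear recurrence with algebraic integer coefficients, of which the first and
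last are units. Running the recurrence backwards shows that $\tr\rho(\gamma)$
is an algebraic integer. Since the trace ring is finitely generated, and is
generated by simple traces, all traces are integers of one number field.

\medskip
\noindent\textbf{2. Automorphisms with $s_v=0$.}
Let $v=|\sigma(\cdot)|$, and suppose that $s_v=0$. Then $\sigma$ maps the
traces of the curves in $V$ into $[-2,2]$. For $\gamma$ and $\alpha$ as above,
$\sigma$ maps \eqref{eq:sum} to a trigonometric polynomial in $n$. Its value at
$0$ is a limit of its values along a sequence $n\to\infty$. So
$\sigma(\tr\rho(\gamma))\in[-2,2]$ for every curve $\gamma$, and this also holds
at the cusps.

The irreducible representation $\sigma\rho$ therefore has real traces, and is
conjugate into $\mathrm{SU}(2)$ or $\mathrm{SL}_2(\R)$. Suppose the latter.
Since the genus is positive, we may take standard generators $g,g'$ of an
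embedded one-holed torus. The element $\sigma\rho(g)$ is elliptic, and a
commutator with an elliptic element of $\mathrm{SL}_2(\R)$ has trace at least
$2$. As $[g,g']$ is simple, its trace under $\sigma\rho$ equals $2$. This is
impossible, because $\tr\rho([g,g'])\le-2$. Hence $\sigma\rho$ is conjugate
into $\mathrm{SU}(2)$ and has bounded traces.

\medskip
\noindent\textbf{3. Automorphisms with $s_v>0$.}
Let $\alpha\in V$ and $y=e^{-a}$. Let $y'$ be the one of $\sigma(y)^{\pm1}$
with modulus less than one. By \eqref{eq:three}, for large $n$ the number
$\chi_v(\beta_n)$ is an affine function of $n$ plus the real part of a
convergent series $\sum_{j\ge1}b_jy'^{\,jn}$. Comparing with
\eqref{eq:expand} gives
\[
\re\sum_{j\ge1}b_jy'^{\,jn}\sim s_vu\,y^n.
\]
Take the least $j$ for which the sequence $\re(b_jy'^{\,jn})$ is not
identically zero, and write $y'^{\,j}=|y'|^je^{i\theta}$. The left side is
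$|y'|^{jn}(\re(b_je^{in\theta})+o(1))$, and $\re(b_je^{in\theta})$ does not
tend to zero. It follows that $|y'|^j=y$ and that $\re(b_je^{in\theta})$ has a
nonzero limit. Thus $y'^{\,j}=y$. But $y$ and $y'$ have the same positive
height, so $j=1$.

Hence $\sigma$ fixes the squared trace of every curve in $V$. For any curve
$\gamma$, let $t_n$ be the sequence \eqref{eq:sum}, with $\alpha\in V$ crossing
$\gamma$. Then $\sigma(t_n^2)-t_n^2$ vanishes for large $n$, and so for $n=0$.
For every simple closed curve $c$, possibly peripheral or trivial, we thus have
a sign
\[
\epsilon(c)=\sigma(t_c)/t_c\in\{\pm1\},\qquad t_c=|\tr\rho(c)|.
\]
Extend $\epsilon$ multiplicatively to disjoint unions. We claim that it is
induced by a homomorphism $H_1(S;\Z/2)\to\{\pm1\}$.

Let $\alpha,\beta$ meet once in a one-holed torus, or twice in a four-holed
sphere, and let $\gamma,\gamma'$ be the two curves obtained by resolving the
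crossings. The respective trace identities are
\[
t_\alpha t_\beta=t_\gamma+t_{\gamma'},\qquad
t_\alpha t_\beta=t_\gamma+t_{\gamma'}
+t_{\delta_1}t_{\delta_2}+t_{\delta_3}t_{\delta_4},
\]
where $\gamma$ separates the boundary components $\delta_1,\delta_2$ from
$\delta_3,\delta_4$. All terms are positive, and $\sigma$ multiplies each by a
sign. In each identity the signs must therefore agree. This gives
$\epsilon(\gamma)=\epsilon(\gamma')=\epsilon(\alpha)\epsilon(\beta)$ in the
torus and $\epsilon(\gamma)=\epsilon(\delta_1)\epsilon(\delta_2)$ in the
sphere. The boundary of the torus has trace
$t_\alpha^2+t_\beta^2+t_\gamma^2-t_\alpha t_\beta t_\gamma-2$, so its sign is
$1$. Thus the boundary of every embedded pair of pants has total sign $1$.

A band surgery on a disjoint union of simple closed curves either crosses a
pair of pants or replaces $\gamma$ by $\gamma'$ in a one-holed torus. So it
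preserves $\epsilon$. Two such unions that are homologous modulo $2$ cobound an
embedded surface in $S\times[0,1]$, and hence differ by band surgeries and
trivial circles. Therefore $\epsilon$ depends only on the homology class. Any
two classes have representatives meeting at most once, so the torus identity
shows that $\epsilon$ is a homomorphism.

The representations $\sigma\rho$ and $\epsilon\rho$ now have the same simple
traces, and therefore the same traces. So $\sigma$ fixes the square of every
trace.

\medskip
Every embedding of the trace field extends to an automorphism of $\C$. The
three steps thus verify Takeuchi's criterion, and $X$ is arithmetic.
\end{proof}

\end{document}
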